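\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newcommand{\Ff}{{\mathbb F}}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\p}{{\mathbf P}}
\newcommand{\rr}{{\mathbf R}}
\newcommand{\w}{{\mathbf W}}
\newcommand{\B}{{\mathbf B}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\D}{{\mathbf D}}
\newcommand{\J}{{\mathbf J}}
\newcommand{\Ss}{{\mathbf S}}
\newcommand{\Id}{{\mathbf{Id}}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\PSL}{{\mathrm{PSL}}}
\newcommand{\PGL}{{\mathrm{PGL}}}
\newcommand{\PG}{{\mathrm{PG}}}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}

\newcommand{\Proof}{\noindent{\bf Proof:}\quad}
\def\QED{\qed\medskip\par}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
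\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Dimensions of Binary Codes]
{A Short Proof of Wu's Theorem on the Dimensions of Binary Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\B$ be the incidence matrix of external points and passant lines of a
conic in $\PG(2,q)$, $q$ odd. Wu decomposed the column space of $\B$ in
characteristic $2$ as a module for $\PSL(2,q)$ and deduced two conjectures of
Droms, Mellinger and Meyer on the dimensions of binary codes. We give a short
proof of the decomposition and of both dimension formulas. It rests on the
action of one element of the group algebra, the sum of the involutions, and
uses only ordinary characters.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be an odd prime power, and let $\Oo$ be the conic of $\PG(2,q)$ defined
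by the quadratic form
$$Q(X_0,X_1,X_2)=X_1^2-X_0X_2.$$
Lines that meet $\Oo$ in $0$, $1$, $2$ points are called \emph{passant},
\emph{tangent}, \emph{secant}, and points that lie on $0$, $1$, $2$ tangents are
called \emph{internal}, \emph{absolute}, \emph{external}. We write $I$ and $E$
for the sets of internal and external points, and $\perp$ for the polarity
of $Q$.

Let $\B$ be the $0$-$1$ matrix with rows indexed by $E$ and columns indexed by
$I$ whose $(\rr,\p)$-entry is $1$ when $\rr\in\p^\perp$. Through the polarity,
$\B$ records both the incidences of external points with passants and those of
secants with internal points. The column null spaces $\mathcal L$ of $\B$ and
$\mathcal L_0$ of $\B^\top$ over $\Ff_2$ are two of the four low-density
parity-check codes introduced in \cite{dmm}, where their dimensions were
predicted.

\begin{Conjecture}[Droms, Mellinger and Meyer \cite{dmm}; proved by Wu \cite{wu}]
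\label{conj}
Put $\delta=0$ if $q\equiv1\pmod4$ and $\delta=1$ if $q\equiv3\pmod4$. Then
$$\dim_{\Ff_2}(\mathcal L)=\frac{q^2-1}{4}-q+\delta,\qquad
\dim_{\Ff_2}(\mathcal L_0)=\frac{q^2-1}{4}+\delta.$$
\end{Conjecture}

Wu obtained these formulas from a stronger result, Theorem~\ref{main} below. It
decomposes the column space of $\B$, over an algebraic closure $F$ of $\Ff_2$,
as a module for $H=\PSL(2,q)$. His proof follows the method of Sin, Wu and Xiang
\cite{swx}, which Madison and Wu \cite{mw} also applied to the matrix $\C$ of
internal points and passants. The method needs the $2$-blocks of $H$, the
coefficients of their idempotents, and the parities of the intersections of
certain subsets of $H$ with the conjugacy classes. These parities are found by
solving systems of quadratic equations case by case.

In this article we prove Wu's theorem without those ingredients. Let $t$ be the
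sum of the involutions of $H$, and let $\J$ be the all-one matrix. Two distinct
internal points are interchanged by exactly two involutions of $\PGL(2,q)$, and
it follows that $t$ acts on $F^I$ as $\C^2+\delta\J$. The values of the ordinary
characters at an involution show that $F^I=\Ker(t)\oplus\Ima(t)$, and that
$\Ker(t)$ is a sum of simple modules. Since two lines meet in one point, $\B$ is
injective on $\Ker(t)$, and $\B\C$ is Wu's auxiliary matrix $\D$, which then
describes the image of $\Ima(t)$. The two classes of $q$ modulo $4$ are treated
together. We quote only textbook facts on conics and on ordinary characters,
including the character table of $H$.

Several ideas come from earlier work. The separation of the characters of defect
zero, the matrix $\D$, and the description of its columns by tangent lines are
due to Wu \cite{wu}. Powers of the polarity matrices were used in \cite{mw},
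where $\C^3\equiv\C\pmod 2$ is proved, and in \cite{liu}. The choice of $t$ is
suggested by a theorem of Murray \cite{murray1}: for any finite group, $(1+t)^3$
is the sum of the block idempotents of defect zero in characteristic $2$; see
also \cite{murray2}. None of these results is assumed below.

Section 2 contains the geometry. In Section 3 we decompose $F^I$ by means of
$t$. Section 4 gives the matrix identities and the rank of $\D$, and Section 5
deduces the theorem and the dimension formulas.

\section{Geometric Results}

We keep $\delta$ as above and put $\eps=(-1)^\delta$, so that
$q\equiv\eps\pmod4$. Identify $x=(x_0,x_1,x_2)$ with the trace-zero matrix
$\left(\begin{smallmatrix}x_1&-x_0\\x_2&-x_1\end{smallmatrix}\right)$. Then
\begin{equation}\label{clifford}
Q(x)=-\det x,\qquad xy+yx=2\langle x,y\rangle,
\end{equation}
where $\langle x,y\rangle=x_1y_1-\frac12(x_0y_2+x_2y_0)$ is the bilinear form
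of $Q$. The group $G=\PGL(2,q)$ acts by conjugation and preserves $Q$. This
identifies $G$ with the collineation group of $\Oo$ in $\PGL(3,q)$. It acts on
$$\Oo=\{(1,s,s^2)\mid s\in\Ff_q\}\cup\{(0,0,1)\}$$
by the fractional linear transformations of $s\in\Ff_q\cup\{\infty\}$. The
subgroup $H$ consists of the classes of matrices with square determinant.

We use the following standard facts \cite[Chapter 8]{hir}.
\begin{itemize}
\item The point spanned by $x$ is internal, absolute or external according as
$Q(x)$ is a non-square, zero or a non-zero square. Its polar is then a passant,
a tangent or a secant, respectively.
\item The line spanned by $x$ and $y$ is a passant, a tangent or a secant
according as $\Delta(x,y)=\langle x,y\rangle^2-Q(x)Q(y)$ is a non-square, zero
or a non-zero square.
\item $|I|=\frac{q(q-1)}2$ and $|E|=\frac{q(q+1)}2$. A passant has $\frac{q+1}2$
points in each of $I$ and $E$, and a secant has $\frac{q-1}2$ in each. Dually,
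an internal point lies on $\frac{q+1}2$ passants.
\end{itemize}

\subsection{Involutions}
A non-scalar $2\times2$ matrix has scalar square exactly when its trace is zero.
So the involutions of $G$ correspond to the points $\w\notin\Oo$. If $w$ spans
$\w$, then by \eqref{clifford} the corresponding involution $j_\w$ acts by
\begin{equation}\label{halfturn}
j_\w(x)=wxw^{-1}=\frac{2\langle x,w\rangle}{Q(w)}\,w-x .
\end{equation}
It lies in $H$ when $-Q(w)$ is a square, that is, when $\w\in E$ if $\delta=0$
and when $\w\in I$ if $\delta=1$. Thus $H$ has $\frac{q(q+\eps)}2$ involutions,
an odd number.

\begin{Lemma}\label{stab}
Let $\p\in I$. The stabilizer $H_\p$ consists of a cyclic group $Z$ of order
$\frac{q+1}2$, a non-split torus of $H$, and $\frac{q+1}2$ involutions outside
$Z$. These are the $j_\w\in H$ with $\w\in\p^\perp$. The group $H$ is transitive
on $I$.
\end{Lemma}

\Proof Let $p$ span $\p$. A matrix $g\in\GL(2,q)$ fixes $\p$ if and only if
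$gp=\pm pg$. The plus sign says that $g$ lies in the field
$\Ff_q[p]\cong\Ff_{q^2}$, on which the determinant is the norm. The elements of
square norm, taken modulo scalars, form $Z$. The minus sign says that $g$ has
trace zero and $\langle g,p\rangle=0$. This gives the $q+1$ involutions $j_\w$
with $\w\in\p^\perp$, half of which lie in $H$. Finally,
$|H:H_\p|=\frac{q(q-1)}2=|I|$.
\QED

The next lemma is the only count of group elements needed beyond this.

\begin{Lemma}\label{parity}
Let $\p,\p'\in I$. The number of involutions of $H$ that map $\p$ to $\p'$ is
congruent to $|I\cap\p^\perp\cap\p'^\perp|+\delta$ modulo $2$.
\end{Lemma}

\Proof By \eqref{halfturn}, $j_\w$ fixes $\p$ exactly when $\w\in\p^\perp$ or
$\w=\p$. Of these involutions, $\frac{q+1}2+\delta$ lie in $H$. This settles the
case $\p=\p'$.

Let $\p\ne\p'$, and choose spanning vectors $p,p'$ with $Q(p)=Q(p')$. The line
$\p\p'$ is not a tangent, so
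$$Q(p+p')\,Q(p-p')=-4\Delta(p,p')\neq0.$$
If $j_\w(p)=\pm p'$, then \eqref{halfturn} shows that $p\pm p'$ spans $\w$.
Conversely, $w=p\pm p'$ satisfies $2\langle p,w\rangle=Q(w)$, and hence
$j_\w(p)=\pm p'$. So exactly two involutions of $G$ map $\p$ to $\p'$, and the
product of their determinants is $-4\Delta(p,p')$. An odd number of them lie in
$H$ if and only if $-\Delta(p,p')$ is a non-square. This means that $\p\p'$ is a
passant if $\delta=0$, and that it is not a passant if $\delta=1$. Since $\p\p'$
is a passant exactly when its pole $\p^\perp\cap\p'^\perp$ is internal, the
lemma follows.
\QED

\subsection{Tangent lines}
We identify the points of $\Oo$ with the vectors $(1,s,s^2)$ and $(0,0,1)$. The
external points are the points $\rr_{ab}=a^\perp\cap b^\perp$, one for each
$2$-subset $\{a,b\}$ of $\Oo$. For each $\p\in I$ fix a spanning vector $p$. As
$\p$ lies on no tangent, $\langle p,a\rangle\ne0$ for all $a\in\Oo$. Put
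$f_\p(a)=0$ if $\langle p,a\rangle$ is a square, and $f_\p(a)=1$ otherwise.

\begin{Lemma}\label{cut}
The line $\p\rr_{ab}$ is a passant if and only if $f_\p(a)\ne f_\p(b)$. The
function $f_\p$ takes each of its two values $\frac{q+1}2$ times.
\end{Lemma}

\Proof Let $r$ span $\rr_{ab}$, and write $p=\lambda r+\alpha a+\beta b$. Then
$\langle p,a\rangle=\beta\langle a,b\rangle$ and
$\langle p,b\rangle=\alpha\langle a,b\rangle$, so
$$\Delta(p,r)=-2\alpha\beta\langle a,b\rangle Q(r)
=\frac{4Q(r)}{-2\langle a,b\rangle}\,\langle p,a\rangle\langle p,b\rangle .$$
Here $Q(r)$ is a square, and so is $-2\langle a,b\rangle$, which has the form
$(s-s')^2$ or $1$. This proves the first claim. For fixed $a$, the $\frac{q+1}2$
passants through $\p$ meet $a^\perp$ in distinct external points. Hence
$f_\p(b)\ne f_\p(a)$ for exactly $\frac{q+1}2$ points $b$.
\QED

\section{The Sum of the Involutions in $FH$}

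We need the following part of the classical character table of $H$.

\begin{Lemma}[{\cite[\S38]{dornhoff}; tabulated for $\PSL(2,q)$ in
\cite[\S5.2]{bmr}}]\label{table}
The involutions of $H$ form one conjugacy class. The irreducible complex
characters of $H$ are as follows.
$$\renewcommand{\arraystretch}{1.35}
\begin{array}{l|ccccc}
\text{degree}&1&q&\frac{q+\eps}2&q+\eps&q-\eps\\ \hline
\text{number of characters}&1&1&2&\frac{q-\eps-4}{4}&\frac{q+\eps-2}4\\
\text{value at an involution}&1&\eps&\pm1&\pm2&0
\end{array}$$
Let $\chi$ have degree $q-\eps$, and let $Z$ be a non-split torus. If $\eps=-1$,
then $\chi$ vanishes on $Z\setminus\{1\}$. If $\eps=1$, then
$\chi=-\theta-\theta^{-1}$ on $Z\setminus\{1\}$ for some non-trivial linear
character $\theta$ of $Z$.
\end{Lemma}

Put $d=q-\eps$ and $m=\frac{q+\eps-2}4$, and let $\chi_1,\dots,\chi_m$ be the
irreducible characters of degree $d$. Let $\Ss\subset\Cc$ be the localization of
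the ring of algebraic integers at a maximal ideal containing $2$. Odd integers
are units of $\Ss$, and we take $F$ to be its residue field. For a ring $k$ and
an $H$-set $X$, we write $k^X$ for the permutation module of $k$-valued
functions on $X$, viewed as column vectors. Recall that $t$ is the sum of the
involutions of $H$.

\begin{Proposition}\label{split}
There is a decomposition
$$F^I=N_1\oplus\dots\oplus N_m\oplus N'$$
into images of central idempotents of $FH$ such that
\begin{itemize}
\item[(i)] $t$ is zero on each $N_s$ and invertible on $N'$;
\item[(ii)] the $N_s$ are pairwise non-isomorphic simple $FH$-modules of
dimension $d$.
\end{itemize}
\end{Proposition}

\Proof Since $|H|/d=\frac{q(q+\eps)}2$ is odd, the orthogonal central
idempotents
$$e_s=\frac d{|H|}\sum_{h\in H}\chi_s(h^{-1})h,\qquad e'=1-e_1-\dots-e_m$$
lie in $\Ss H$. So $\Ss^I$ is the direct sum of the modules $e_s\Ss^I$ and
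$e'\Ss^I$, which are free over $\Ss$ because $\Ss$ is local. Let $N_s$ and $N'$
be their reductions to $F$.

(i) On a simple $\Cc H$-module with character $\chi$, the class sum $t$ acts as
the scalar $\frac{q(q+\eps)}2\cdot\frac{\chi(j)}{\chi(1)}$, where $j$ is an
involution. For the five columns of the table this scalar is
$$\tfrac{q(q+\eps)}2,\qquad \eps\,\tfrac{q+\eps}2,\qquad \pm q,\qquad \pm q,
\qquad 0.$$
The first four are odd integers. Thus $t$ is zero on $e_s\Ss^I$ and has odd
determinant on $e'\Ss^I$.

(ii) By Frobenius reciprocity and Lemmas~\ref{stab} and \ref{table}, the
multiplicity of $\chi_s$ in $\Cc^I$ is
$$\frac1{q+1}\sum_{h\in H_\p}\chi_s(h)=\frac1{q+1}\sum_{z\in Z}\chi_s(z)=1.$$
Indeed, the last sum is $\chi_s(1)=q+1$ if $\eps=-1$, and it is $(q-1)+2$ if
$\eps=1$. So $e_s\Ss^I$ affords a representation $\rho:H\to\GL(d,\Ss)$ with
character $\chi_s$. We finish with the usual argument for characters of defect
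zero (cf.\ \cite[\S16.4]{serre}). By Schur's orthogonality relations,
$$\frac d{|H|}\sum_{h\in H}\rho(h^{-1})_{lk}\,\rho(h)$$
is the matrix with a $1$ in position $(k,l)$ and zeros elsewhere. The
coefficients in this sum lie in $\Ss$. Hence the reductions of the $\rho(h)$
span all $d\times d$ matrices over $F$, and $N_s$ is simple. The reduction of
$e_s$ is the identity on $N_s$ and zero on the other summands, so no two of the
$N_s$ are isomorphic.
\QED

\section{Linear Maps and Their Matrices}

All matrices in this section are over $F$. Besides $\B$ we use
\begin{itemize}
\item the $I\times I$ matrix $\C$ whose $(\p,\p')$-entry is $1$ if
$\p\in\p'^\perp$, and $0$ otherwise;
\item the $E\times I$ matrix $\D$ whose $(\rr,\p)$-entry is $1$ if $\rr$ lies on
a passant through $\p$, and $0$ otherwise;
\item the $I\times I$ identity matrix $\Id$ and all-one matrix $\J$.
\end{itemize}
Their entries are $G$-invariant, so they all define $FG$-homomorphisms. As in
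\cite{wu}, $\phi_\B,\phi_\D:F^I\to F^E$ denote the maps defined by $\B$ and
$\D$. We write $\one_X$ for the all-one vector of $F^X$.

\begin{Lemma}\label{identities}
The element $t$ acts on $F^I$ as $\C^2+\delta\J$. Moreover,
$$\B^\top\B+\C^2=\Id+\J,\qquad \B\C=\D,\qquad \B\one_I=\delta\one_E.$$
\end{Lemma}

\Proof The first statement is Lemma~\ref{parity}. The $(\p,\p')$-entry of
$\B^\top\B+\C^2$ counts all the points of $\p^\perp\cap\p'^\perp$, since a
passant has no absolute point. There is one such point if $\p\ne\p'$, and there
are $q+1$ if $\p=\p'$. The $(\rr,\p)$-entry of $\B\C$ is $1$ exactly when the
point $\rr^\perp\cap\p^\perp$ is internal, that is, when $\p\rr$ is a passant.
Finally, each row of $\B$ has $\frac{q-1}2\equiv\delta\pmod2$ ones.
\QED

\begin{Lemma}\label{rankD}
We have $\one_E\notin\Ima(\phi_\D)$ and $\dim_F\Ima(\phi_\D)=q-\delta$.
\end{Lemma}

\Proof Define the $FG$-homomorphism $\partial:F^\Oo\to F^E$ by
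$(\partial f)(\rr_{ab})=f(a)+f(b)$. Its kernel is $F\one_\Oo$. By
Lemma~\ref{cut}, the columns of $\D$ are the vectors $\partial f_\p$. The values
of any $\partial f$ at $\rr_{ab}$, $\rr_{bc}$, $\rr_{ca}$ have sum $0$, so
$\one_E\notin\Ima(\phi_\D)$.

Let $U=\partial^{-1}(\Ima(\phi_\D))$. This is a $G$-invariant subspace, spanned
by $\one_\Oo$ and the $f_\p$. We claim that it contains the hyperplane $U_0$ of
functions whose values have sum $0$.

Identify $\Oo$ with $\Ff_q\cup\{\infty\}$, and fix $\p\in I$. By
Lemma~\ref{cut}, $f_\p$ is not constant on $\Ff_q$. Fourier inversion on
$(\Ff_q,+)$ holds over $F$ since $q$ is odd. So there is a non-trivial character
$\psi:\Ff_q\to F^*$ with $c=\sum_{x\in\Ff_q}\psi(-x)f_\p(x)\neq0$. The function
$$y\mapsto c^{-1}\sum_{x\in\Ff_q}\psi(-x)f_\p(y+x)$$
lies in $U$, equals $\psi$ on $\Ff_q$, and vanishes at $\infty$. The sum of its
images under the maps $y\mapsto\lambda y$, $\lambda\in\Ff_q^*$, is the
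characteristic function of $\Ff_q^*$. Adding $\one_\Oo$, we find that $U$
contains the characteristic function of $\{0,\infty\}$. Since $G$ is
$2$-transitive on $\Oo$, the claim follows.

Now $\one_\Oo\in U_0$, while the values of each $f_\p$ have sum $\frac{q+1}2$.
Hence $U=F^\Oo$ if $\delta=0$, and $U=U_0$ if $\delta=1$. In both cases
$\dim_F\Ima(\phi_\D)=\dim_F U-1=q-\delta$.
\QED

\section{Statement and Proof of Main Theorem}

\begin{Theorem}[Wu {\cite[Theorem 6.1]{wu}}]\label{main}
The $FH$-module $\Ima(\phi_\B)$ decomposes as follows.
\begin{itemize}
\item[(i)] For $q\equiv1\pmod4$,
$$\Ima(\phi_\B)=\Ima(\phi_\D)\oplus\bigoplus_{s=1}^{(q-1)/4}M_s,$$
with pairwise non-isomorphic simple modules $M_s$ of dimension $q-1$.
\item[(ii)] For $q\equiv3\pmod4$,
$$\Ima(\phi_\B)=F\one_E\oplus\Ima(\phi_\D)\oplus\bigoplus_{s=1}^{(q-3)/4}M_s,$$
with pairwise non-isomorphic simple modules $M_s$ of dimension $q+1$.
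\end{itemize}
\end{Theorem}

\Proof Write $F^I=N\oplus N'$ as in Proposition~\ref{split}, where
$N=N_1\oplus\dots\oplus N_m$. The element $t$ is zero on $\B N$ and invertible
on $\B N'$. Therefore
$$\Ima(\phi_\B)=\B N\oplus\B N'.$$

We first determine $\B N$. The homomorphism $\J$ has rank one, so it is zero on
each simple module $N_s$, whose dimension exceeds one. By
Lemma~\ref{identities}, $\C^2=t+\delta\J$ is also zero on $N_s$. Now $\C$
commutes with $FH$, so it preserves each $N_s$ and $N'$. An endomorphism of a
simple module with square zero is zero, and hence $\C N=0$. It follows that
$$\B^\top\B x=(\Id+\J+\C^2)x=x\qquad(x\in N).$$
So $\B$ is injective on $N$, and $\B N$ is the direct sum of the $m$ modules
$M_s:=\B N_s\cong N_s$.

Next, $t\one_I=\one_I$ because $H$ has an odd number of involutions, so
$\one_I\in\Ima(t)=N'$. Also $\Ima(\C)=\C N'\subseteq N'$. Thus
$$N'=\Ima(\C^2+\delta\J)\subseteq\Ima(\C)+F\one_I\subseteq N',$$
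and equality holds throughout. Applying $\B$ and using Lemma~\ref{identities},
we get
$$\B N'=\Ima(\phi_\D)+F\,\delta\one_E.$$
This sum is direct by Lemma~\ref{rankD}, which completes the proof.
\QED

\begin{Corollary}
Conjecture~\ref{conj} holds.
\end{Corollary}

\Proof The rank of $\B$ is the same over $\Ff_2$ and over $F$. By
Theorem~\ref{main} and Lemma~\ref{rankD}, it equals
$$\delta+(q-\delta)+md=q+\frac{(q-1)^2}4-\delta.$$
Subtracting this from $|I|=\frac{q(q-1)}2$ and from $|E|=\frac{q(q+1)}2$ gives
the dimensions of $\mathcal L$ and $\mathcal L_0$.
\QED

\begin{Remark}
{\rm The proof also recovers the theorem of Madison and Wu \cite{mw} on $\C$. We
have seen that $\C N=0$. If $x\in N'$ and $\C x=0$, then
$tx=\delta\J x\in F\,\delta\one_I$, and so $x\in F\,\delta\one_I$. Since
$\C\one_I=\frac{q+1}2\one_I$, we obtain $\Ker(\C)=N\oplus F\,\delta\one_I$. This
space has dimension $md+\delta=\frac{(q-1)^2}4$.}
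\end{Remark}

\end{document}
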